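\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\St}{\mathcal{S}}

\title{Spaces from sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among sets, finite limits, finite colimits, and dependent products generate only the finite sets.
Among spaces, they also generate the integers, as the loop space of the circle.
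We prove that they generate every space of size below $\beth_\omega$.
More generally, a class of spaces closed under these operations is determined by the sets it contains, and every space is built from sets in a number of steps bounded by an absolute constant.
As a corollary, type theory with only $\Sigma$, $\mathsf{Id}$, $\Pi$, and finite colimits (and no universes) defines a family whose fibers in the simplicial model include all countable homotopy types.
\end{abstract}

\section{Introduction}

Every space can be built from sets by attaching cells, one dimension at a time.
In general this takes infinitely many pushouts, and some further principle is needed to collect the stages.
In set theory, that principle is an infinite colimit.
In homotopy type theory, it is a recursive higher inductive type or recursion into a universe.
This is how one obtains truncations~\cite{rijke} and, from them, Eilenberg--Mac\,Lane spaces~\cite{licata-finster}.

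Without such principles, we are left with finite limits, finite colimits, and dependent products, applied finitely many times.
For sets, these operations never lead from the finite to the infinite.
For spaces they do, since the loop space of the circle is the set of integers.
Sattler and W\"arn~\cite{sattler-warn}, improving on Rose~\cite{rose}, showed that this source of infinity can be put to use: in type theory without universes, finite colimits with descent already yield the natural numbers.

It is natural to ask what else these operations reach, and there are reasons to expect the answer to be ``not much''.
Pushouts alone give only finite-dimensional complexes.
By Miller's theorem~\cite{miller}, even $\mathbb{RP}^\infty$ is not a retract of any limit of finite complexes.
One would guess that some measure of complexity grows in a controlled way under each operation and is infinite for, say, $K(\Z,2)$.
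The spaces of finite complexity would then form a model with natural numbers but without truncations.
Anel~\cite{anel} found a submodel of this kind for a different list of operations: the $\pi$-finite spaces are locally cartesian closed but lack pushouts.
He also asked what their closure under finite limits and finite colimits is, and observed that it cannot be cartesian closed.

We determine the closure when dependent products are included, and find that there is no such measure of complexity.
A class of spaces closed under finite limits, finite colimits, and dependent products contains either all spaces or exactly those of size below some uncountable strong limit cardinal (Theorem~\ref{main}).
So cardinality is the only obstruction.
Every such class automatically has all truncations, all Eilenberg--Mac\,Lane spaces of its groups, and enough univalent families.
Moreover, one fixed number of steps suffices to build any space from sets.

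The main idea concerns the difference between strict and homotopical intersections.
With one dependent product and one pullback, we can impose any number of conditions on a tuple $(x_v)$ of points, such as ``$x_v$ or $x_w$ is the base point''.
But the conditions hold only up to homotopy.
If two of them both put $x_v$ at the base point, they do so along different paths, and the result is far from the strict solution space.
Now let the points range over an \emph{aspherical} homology $3$-sphere $D$, and let each point occur in at most three conditions.
The discrepancy between three paths is then only $2$-dimensional, so a map $D \to S^3$ cannot see it.
After two cell attachments, the strict solution space for $S^3$ splits off as a retract (Section~\ref{sec:intersections}).
This produces complexes of unbounded intricacy in a bounded number of steps.
A mapping space converts them into classifying spaces of right-angled Artin groups (Section~\ref{sec:artin}), and a new variant of the Kan--Thurston theorem leads from these to all spaces (Section~\ref{sec:covering}).

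For type theory, our result says that no full submodel of the simplicial model can separate pushouts from truncations or univalent families.
It also yields a universe-free definition of a (non-univalent) universe containing all countable homotopy types (Section~\ref{sec:consequences}).
Unlike the result of~\cite{sattler-warn}, these are statements about the standard model, proved classically.
We do not claim derivations inside type theory.

\section{Setting: closed classes of spaces}

We work in ZFC.
A \emph{space} is a homotopy type, limits and colimits are homotopy limits and colimits, and sets are regarded as discrete spaces.
Given maps $E \to B$ and $f : B \to A$, the \emph{dependent product} $\Pi_f E$ is the space over $A$ whose fiber at $a$ is the space of sections of $E$ over the fiber of $f$ at $a$.
The functor $\Pi_f$ is right adjoint to pullback along $f$.

\begin{definition}
A class of spaces, invariant under equivalence, is \emph{closed} if it contains $\emptyset$ and $1$ and, whenever it contains $A$, $B$, and $E$, also contains
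\begin{itemize}
\item the pullback of any diagram $A \to B \leftarrow E$,
\item the pushout of any diagram $A \leftarrow B \to E$,
\item the dependent product of any diagram $E \to B \to A$.
\end{itemize}
\end{definition}

A closed class spans a locally cartesian closed $\infty$-category with finite colimits that satisfy descent, as considered in~\cite{sattler-warn}.
We stress that it need not contain the disjoint union of a sequence of its members.

The \emph{size} of a space is the least infinite cardinal $\lambda$ that bounds the cardinalities of $\pi_0$ and of all homotopy groups.
As is standard, a space has size at most $\lambda$ exactly if it is represented by a simplicial set, or by a simplicial complex, with at most $\lambda$ simplices.

\subsection{Basic consequences}

Until the end of Section~\ref{sec:covering}, we fix a closed class and call its members \emph{constructible}.

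\paragraph{Finite constructions}
Finite complexes are constructible.
So are binary products, binary coproducts, loop spaces, and mapping spaces of constructible spaces.
A union of components of a constructible space $X$ is constructible, being a fiber of a map $X \to 2$.
If $I$ is a constructible set, we may attach an $I$-indexed family of $n$-cells to $X$, since this is a pushout of $X \leftarrow I \times S^{n-1} \to I$.

\paragraph{Sets}
The set $\Z \simeq \Omega S^1$ is constructible, and constructible sets are closed under subsets and power sets.
Hence they are the sets of cardinality below $\kappa$, where $\kappa$ is either an uncountable strong limit cardinal or $\infty$.
We keep this meaning of $\kappa$.

\paragraph{Retracts}
Retracts of constructible spaces are constructible.
Indeed, if $r : X \to Y$ has a section $i$, then $Y$ is the mapping telescope of $i \circ r$.
This is the coequalizer of the identity of $\N \times X$ and the map $(n,x) \mapsto (n+1, i(r(x)))$.

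\subsection{Coverings and classifying spaces}

A \emph{covering} is a map with discrete fibers.

\begin{lemma}\label{coverings}
Let $X' \to X$ be a covering, where $X$ is connected and constructible and $\pi_0(X')$ has cardinality below $\kappa$.
Then $X'$ is constructible.
\end{lemma}

\begin{proof}
Choose $p : 1 \to X$ and let $G = \pi_1(X,p)$.
The dependent product $\Pi_p 2$ is a covering of $X$ whose fiber is the power set of $G$, with $G$ acting by translation.
Each subgroup of $G$ is its own stabilizer under this action.
So every connected covering of $X$ is a component of $\Pi_p 2$.
It follows that $X'$ is a union of components of $\pi_0(X') \times \Pi_p 2$.
\end{proof}

\begin{lemma}\label{detection}
If there is a $\pi_1$-injective map $BG \to X$ with $X$ constructible, then $BG$ is constructible.
\end{lemma}

\begin{proof}
We may assume $X$ is connected.
Let $X'$ be the connected covering of $X$ corresponding to the image of $G$.
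The given map lifts to $X'$, and the composite $BG \to X' \to B\pi_1(X')$ is an equivalence.
So $BG$ is a retract of $X'$, which is constructible by Lemma~\ref{coverings}.
\end{proof}

\begin{lemma}\label{semidirect}
Let a group $Q$ act on a group $A$.
If $BA$ and $BQ$ are constructible, then so is $B(A \rtimes Q)$.
\end{lemma}

\begin{proof}
The pullback of $B(A \rtimes Q) \to BQ$ along $p : 1 \to BQ$ is $BA$.
The unit of the adjunction is therefore a map $B(A \rtimes Q) \to \Pi_p(BA)$ over $BQ$.
On the fibers over $p$, it has a retraction by the triangle identity.
Since $\pi_2(BQ) = 0$, the long exact sequences show that it is $\pi_1$-injective.
Now apply Lemma~\ref{detection}.
\end{proof}

\subsection{Acyclic maps}

A map is \emph{acyclic} if it induces an isomorphism in homology for every local coefficient system on its target.
Every acyclic map $Z \to Y$ is a plus construction~\cite{hausmann-husemoller}.
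In particular, $Y$ is obtained from $Z$ by attaching $2$-cells and then $3$-cells, with at most one cell of each dimension for each element of the fundamental group of each component of $Z$.

\begin{lemma}\label{plus}
Let $Z \to X \to Y$ be maps whose composite is acyclic.
If $Z$ has size below $\kappa$ and $X$ is constructible, then $Y$ is constructible.
\end{lemma}

\begin{proof}
The pushout $X \sqcup_Z Y$ is obtained from $X$ by attaching fewer than $\kappa$ cells of dimension $2$ and fewer than $\kappa$ cells of dimension $3$.
So it is constructible, and it has $Y$ as a retract.
\end{proof}

Note that $Z$ itself is not required to be constructible.

\section{Closed classes and cardinals}

The obvious examples of closed classes are the following.

\begin{lemma}\label{examples}
For every uncountable strong limit cardinal $\mu$, the spaces of size below $\mu$ form a closed class.
\end{lemma}

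\begin{proof}
Pullbacks and pushouts of spaces of size at most $\lambda$ again have size at most $\lambda$.
A diagram $E \to B \to A$ of such spaces can be represented by Kan fibrations between Kan complexes with at most $\lambda$ simplices.
An $n$-simplex of the dependent product is then an $n$-simplex $a$ of $A$ together with a map $a^* B \to E$ over $B$.
There are at most $2^\lambda$ of these.
\end{proof}

Our main result is that there are no others.

\begin{theorem}\label{main}
Every closed class consists either of all spaces or of the spaces of size below some uncountable strong limit cardinal.
In particular, the smallest closed class consists of the spaces of size below $\beth_\omega$.
\end{theorem}

Neither pushouts nor dependent products can be dropped from the hypothesis, as shown by the $\pi$-finite spaces~\cite{anel} and the countable spaces, respectively.
The proof occupies the next three sections.

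\section{Strict intersections from homotopy pullbacks}\label{sec:intersections}

Let $\Gamma$ be a simple graph with vertex set $V$.
We think of an edge as a conflict between its endpoints.
A set of vertices is \emph{independent} if it contains no edge.
For a pointed CW complex $X$, we write
\[
X^\Gamma = \bigcup_{\sigma \subseteq V \text{ finite and independent}} X^\sigma \subseteq X^V ,
\]
where coordinates outside $\sigma$ are at the base point $*$, and the union has the CW topology.
This is the polyhedral product of $X$ over the flag complex of independent sets.
For finite $\Gamma$, it is the space of tuples $(x_v)$ such that $x_v = *$ or $x_w = *$ for each edge $vw$.

Let $\mathcal{D}$ be the countable set of graphs whose vertex set is $\{1,\dots,n\}$ for some $n$ and whose vertices have degree at most $3$.
For each $\Lambda \in \mathcal{D}$, the space $(S^3)^\Lambda$ is a finite complex and hence constructible.
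The content of this section is that they can all be constructed at once.

\begin{proposition}\label{spheres}
The space $\coprod_{\Lambda \in \mathcal{D}} (S^3)^\Lambda$ is constructible.
\end{proposition}

Fix a closed aspherical $3$-manifold $D$ with the integral homology of $S^3$, such as the Brieskorn sphere $\Sigma(2,3,7)$~\cite{milnor}.
Triangulate $D$, take a vertex as base point, and choose a pointed cellular map $\varphi : D \to S^3$ of degree one.
The next lemma is an instance of the fact that classes of high degree on aspherical spaces have high category weight~\cite{fadell-husseini,rudyak}.

\begin{lemma}\label{weight}
Let $U$ be a metrizable space and $f : U \to D$ a map.
If $U$ is covered by three open sets on each of which $f$ is null-homotopic, then $\varphi \circ f$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $G = \pi_1(D)$.
The principal $G$-bundle on $U$ classified by $f$ is trivial on each of the three open sets.
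Trivializations and a partition of unity give an equivariant map from its total space to the join $G * G * G$.
As $D$ is a classifying space for $G$, it follows that $f$ factors up to homotopy through $(G * G * G)/G$.
This is a $2$-dimensional complex, so any map from it to $S^3$ is null-homotopic.
\end{proof}

\begin{construction}\label{pullback}
Let $\Lambda \in \mathcal{D}$ have vertex set $V$ and edge set $E$.
We define $W_\Lambda$ as the homotopy pullback of
\[
D^V \longrightarrow (D \times D)^E \longleftarrow (D \vee D)^E ,
\]
where the left map sends $x$ to the tuple with entry $(x_v,x_w)$ at the edge $vw$, $v < w$.
Concretely, a point of $W_\Lambda$ consists of $x \in D^V$ and, for each edge $e = vw$, a point $(z_{e,v}, z_{e,w}) \in D \vee D$ with a path to it from $(x_v,x_w)$ in $D \times D$.
Taking constant paths gives a map $j : D^\Lambda \to W_\Lambda$.
\end{construction}

\begin{lemma}\label{straighten}
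There is a map $\psi : W_\Lambda \to (S^3)^\Lambda$ such that $\psi \circ j$ is acyclic.
\end{lemma}

\begin{proof}
Choose a continuous $\rho : D \to [0,1]$ with $\rho(*) = 1$ that is positive exactly on an open ball.
For each vertex $v$, define
\[
\rho_v : W_\Lambda \to [0,1], \qquad \rho_v = \max_{e \ni v} \rho(z_{e,v}),
\]
where the empty maximum is $0$.
For each edge $vw$, at every point we have $\rho_v = 1$ or $\rho_w = 1$.

Let $U_v$ be the open set where $\rho_v > 0$.
It is the union of the at most three open sets where $\rho(z_{e,v}) > 0$.
On each of these, the path belonging to $e$ moves the projection $x_v : W_\Lambda \to D$ into the ball, so $x_v$ is null-homotopic there.
By Lemma~\ref{weight}, there is a homotopy $h_v : U_v \times [0,1] \to S^3$ from $\varphi \circ x_v$ to the constant map at $*$.
For $\omega \in W_\Lambda$, put
\[
\psi_v(\omega) =
\begin{cases}
h_v\bigl(\omega, \max(0, 2\rho_v(\omega) - 1)\bigr) & \text{if } \rho_v(\omega) > 0,\\
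\varphi(x_v(\omega)) & \text{if } \rho_v(\omega) < 1/2.
\end{cases}
\]
The two formulas agree on the overlap.
The map $\psi_v$ is homotopic to $\varphi \circ x_v$ and takes the value $*$ wherever $\rho_v = 1$.
Hence $\psi = (\psi_v)_{v \in V}$ lands in $(S^3)^\Lambda$.
Moreover, $\psi \circ j$ and $\varphi^\Lambda : D^\Lambda \to (S^3)^\Lambda$ are homotopic as maps into $(S^3)^V$.

For any pointed CW complex $X$, the cellular chain complex of $X^V$ splits naturally as
\[
\bigoplus_{\sigma \subseteq V} \bigotimes_{v \in \sigma} \widetilde{C}_*(X) ,
\]
and that of $X^\Lambda$ is the sum over the independent $\sigma$.
This has two consequences.
First, $\varphi^\Lambda$ is a homology isomorphism since $\varphi$ is.
Second, the inclusion $(S^3)^\Lambda \to (S^3)^V$ is injective in homology, so $\psi \circ j$ agrees with $\varphi^\Lambda$ in homology.
As $(S^3)^\Lambda$ is simply connected, $\psi \circ j$ is acyclic.
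\end{proof}

\begin{proof}[Proof of Proposition~\ref{spheres}]
Let $\mathcal{V}$ be the disjoint union of the vertex sets of all $\Lambda \in \mathcal{D}$.
It is a countable set over $\mathcal{D}$.
The dependent product of $\mathcal{V} \times D \to \mathcal{V} \to \mathcal{D}$ is the disjoint union of the spaces $D^V$.
Using edges in place of vertices, the disjoint unions of the other two corners in Construction~\ref{pullback} are constructible too.
Hence so is their pullback $\coprod_\Lambda W_\Lambda$.
Now apply Lemma~\ref{plus} to the maps
\[
\coprod_\Lambda D^\Lambda \longrightarrow \coprod_\Lambda W_\Lambda \longrightarrow \coprod_\Lambda (S^3)^\Lambda
\]
from Lemma~\ref{straighten}, noting that the first space has countable size.
\end{proof}

\section{Artin groups from mapping spaces}\label{sec:artin}

For a graph $\Gamma$, let $A_\Gamma$ be the group generated by the vertices, subject to $vw = wv$ whenever $v$ and $w$ are \emph{not} joined by an edge.
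This is the right-angled Artin group of the complementary graph.
Its classifying space is the Salvetti complex $(S^1)^\Gamma$~\cite{charney}.

We pass from $S^3$ to $S^1$ by mapping out of $\Omega S^3$.
This follows Papadima and Suciu~\cite{papadima-suciu}, who recover Malcev completions of fundamental groups from groups of the form $[\Omega S^{2k+1}, \Omega Y]$.
We need only an injectivity statement, which we prove directly.

Let $\Gamma$ be finite.
Regarding $\gamma \in \Omega S^3$ as a pointed map $S^1 \to S^3$ and applying it in each coordinate, we get
\[
\theta : (S^1)^\Gamma \to \Map\bigl(\Omega S^3, (S^3)^\Gamma\bigr), \qquad \theta(x)(\gamma) = (\gamma(x_v))_v .
\]

\begin{lemma}\label{magnus}
The map $\theta$ is $\pi_1$-injective.
\end{lemma}

\begin{proof}
Write $X = (S^3)^\Gamma$, and let $\iota_v : S^3 \to X$ be the inclusion of the coordinate $v$.
Let $T$ be the monoid with the same presentation as $A_\Gamma$.
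We use rational homology throughout.
Recall that $H_*(\Omega S^3) = \Q[u]$ with $u$ primitive of degree $2$.

We first construct an algebra map
\[
\alpha : H_*(\Omega X) \to \Q[T]
\]
sending $(\Omega \iota_v)_*(u)$ to $v$.
(It is in fact an isomorphism~\cite{panov-rahmatullaev}.)
Let $M$ be the topological monoid generated by pointed spheres $S^2_v$, with base points equal to the unit, in which $S^2_v$ commutes with $S^2_w$ for distinct non-adjacent $v$ and $w$.
As for the James construction $J(S^2)$, this is a CW complex with one cell of dimension $2n$ for each element of $T$ of length $n$, and cells multiply as in $T$.
Hence $H_*(M) = \Q[T]$.
Each independent set $\sigma$ gives a homomorphism $J(S^2)^\sigma \to M$.
Taking classifying spaces and using the canonical map $S^3 \to BJ(S^2)$, we obtain compatible maps $(S^3)^\sigma \to BM$, and so a map $X \to BM$.
As $M$ is connected, $\Omega BM \simeq M$, and looping gives $\alpha$.

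The fundamental group of $\Map(\Omega S^3, X)$ at the constant map is $[\Omega S^3, \Omega X]$ under pointwise concatenation.
For $f$ in this group, set
\[
m(f) = \sum_{n \geq 0} \alpha\bigl(f_*(u^n/n!)\bigr) ,
\]
an element of the completion of $\Q[T]$ with respect to length.
The coproduct of $u^n/n!$ is $\sum_{i+j=n} u^i/i! \otimes u^j/j!$, so $m$ is a homomorphism to the group of units.
The generator $v \in A_\Gamma$ is sent by $\theta$ to $\Omega \iota_v$, and $m(\Omega \iota_v) = \exp(v)$.

The rest is the usual Magnus argument~\cite{duchamp-krob}.
Write a nontrivial $g \in A_\Gamma$ as $v_1^{n_1} \cdots v_k^{n_k}$ with $k$ minimal, so that $k \geq 1$ and all $n_i \neq 0$.
By minimality, no word representing $v_1 \cdots v_k \in T$ has two equal adjacent letters.
If $v_1^{a_1} \cdots v_k^{a_k} = v_1 \cdots v_k$ in $T$, then all $a_i$ are therefore at most $1$, and by comparing lengths they all equal $1$.
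So the coefficient of $v_1 \cdots v_k$ in
\[
m(\theta_*(g)) = \exp(n_1 v_1) \cdots \exp(n_k v_k)
\]
is $n_1 \cdots n_k \neq 0$, and $\theta_*(g)$ is nontrivial.
\end{proof}

To remove the bound on degrees, we use a theorem of Kim~\cite{kim}.
In our convention it reads as follows: if $\Gamma$ is obtained from a finite graph $\Lambda$ by contracting a connected set of vertices to a single vertex, then $A_\Gamma$ embeds in $A_\Lambda$.
Every finite graph is obtained from one in $\mathcal{D}$ by a sequence of such contractions.
To see this, replace each vertex of degree $d > 3$ by a path with $d$ vertices, each receiving one of the $d$ edges.

\begin{proposition}\label{artin}
If $\Gamma$ has fewer than $\kappa$ vertices, then $BA_\Gamma$ is constructible.
\end{proposition}

\begin{proof}
By Proposition~\ref{spheres}, the space
\[
X = \Map\Bigl(\Omega S^3, \coprod_{\Lambda \in \mathcal{D}} (S^3)^\Lambda\Bigr)
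\]
is constructible.
Let $I$ be the set of finite sets of vertices of $\Gamma$, which has cardinality below $\kappa$.
For $F \in I$, let $\Gamma|F$ be the induced subgraph.
Kim's theorem and Lemma~\ref{magnus} give a $\pi_1$-injective map $BA_{\Gamma|F} \to X$.
Precompose it with the retraction $A_\Gamma \to A_{\Gamma|F}$ that kills the generators outside $F$.
Every element of $A_\Gamma$ lies in some $A_{\Gamma|F}$, so these maps combine to a $\pi_1$-injective map $BA_\Gamma \to \Map(I,X)$.
Apply Lemma~\ref{detection}.
\end{proof}

\section{Approximating a space via a covering}\label{sec:covering}

Kan and Thurston~\cite{kan-thurston} showed that every connected space receives an acyclic map from an aspherical one, and Leary~\cite{leary} showed that the latter can be taken to be a non-positively curved cube complex.
We need a version in which the fundamental group is controlled by right-angled Artin groups.

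Let $H$ be Higman's group.
All we use is that $H$ is nontrivial and that $BH$ is a finite complex with the homology of a point~\cite{dyer-vasquez}.
Let $Q = \bigoplus_{\N} H$ be the group of finitely supported sequences in $H$.

\begin{proposition}\label{kan-thurston}
Let $Y$ be a space of size at most $\lambda$.
There are a graph $\Gamma$ with at most $\lambda$ vertices, an action of $Q$ on $\Gamma$, a covering $Z \to B(A_\Gamma \rtimes Q)$, and an acyclic map $Z \to Y$.
\end{proposition}

Represent $Y$ by a simplicial complex with at most $\lambda$ simplices.
Let $P$ be its poset of nonempty faces, and $P_i$ the set of faces of dimension $i$.
The poset of nonempty finite chains in $P$ again represents $Y$.

Being a chain is a condition on pairs of elements, which suits right-angled Artin groups.
Being nonempty is not: it is a long disjunction over all dimensions.
We split this disjunction into disjunctions of three terms, as in the reduction of SAT to 3-SAT (whose effect on homotopy types was studied by Schnider and Weber~\cite{schnider-weber}).
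Each of these is governed by a triangle, which we then unroll using $H$.

\subsection{States}

Fix $h \neq 1$ in $H$.
Let $C$ be the graph with vertex set $H \times \{-,0,+\}$ and, for each $q \in H$, edges joining
\[
(q,-) \text{ to } (q,0), \qquad (q,0) \text{ to } (q,+), \qquad (q,+) \text{ to } (qh,-) .
\]
Since $h \neq 1$, it has no triangles.
The group $H$ acts on $C$ from the left.
The signs occurring in a clique of $C$ form a proper subset of $\{-,0,+\}$, and the cliques with a given nonempty proper set of signs form a single free orbit.

\begin{construction}
The set of \emph{labels} is
\[
L = P \sqcup (\N \times H \times \{-,0,+\}) .
\]
We regard the second summand as a sequence of copies of $C$.
The set $L$ is partitioned into the \emph{blocks} $P_i$ and $L_i^\epsilon = \{i\} \times H \times \{\epsilon\}$.
Two distinct labels \emph{clash} if they are incomparable elements of $P$ or non-adjacent vertices of the same copy of $C$.
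In particular, any two distinct labels in the same block clash.
The \emph{clauses} are the sets
\[
L_0^- , \qquad L_i^+ \cup L_{i+1}^- , \qquad L_i^0 \cup P_i \qquad (i \in \N) .
\]
A \emph{state} is a set of labels that
\begin{itemize}
\item contains no two labels that clash,
\item meets every clause,
\item differs from $a_\infty = \N \times \{1\} \times \{0,+\}$ by a finite set.
\end{itemize}
We write $\St$ for the poset of states under inclusion.
The graph $\Gamma$ has vertex set $L$, and two distinct labels are joined if they clash or lie in a common clause.
\end{construction}

The group $Q$ acts on $L$, trivially on $P$ and through its $i$-th factor on the $i$-th copy of $C$.
This induces actions on $\Gamma$ and on $\St$.

If $a \subseteq b$ are states, then $b \setminus a$ is finite and every set between $a$ and $b$ is a state.
So the intervals of $\St$ are the cubes of a cube complex $K \subseteq [0,1]^L$, of which the order complex of $\St$ is an equivariant subdivision.
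We define $Z$ as the homotopy orbit space $K_{hQ}$.

\subsection{The covering}

Call a label \emph{free} at a state $a$ if adding it to $a$ or removing it from $a$, whichever changes $a$, gives a state.
Free labels correspond to the edges of $K$ at $a$.

\begin{lemma}\label{links}
Let $s$ be a finite set of labels that are free at $a$.
Then $a \cup s$ and $a \setminus s$ are both states exactly if $s$ is independent in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose both are states.
Then no two labels of $s$ clash, and $a \cup s$ has at most one element in each block.
A clause consists of at most two blocks.
If it contained two labels of $s$, these would be its only elements in $a \cup s$, so $a \setminus s$ would miss it.
Thus $s$ is independent.

Conversely, suppose $s$ is independent.
A clash in $a \cup s$ cannot lie within $a$ or within $s$.
Nor can it involve a label of $a$ and a label of $s \setminus a$, because the latter is free.
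So $a \cup s$ is a state.
A clause contains at most one label of $s$, so if $a \setminus s$ missed it, then removing that one label from $a$ would already violate it.
This contradicts freeness, so $a \setminus s$ is a state.
\end{proof}

We recall a standard fact about cube complexes~\cite{bridson-haefliger,haglund-wise}.
Consider a combinatorial map between finite cube complexes whose vertex links are flag, and suppose it embeds each link as a full subcomplex.
Then it is a local isometry of non-positively curved spaces.
In particular, every component of its domain is aspherical and maps $\pi_1$-injectively.

\begin{lemma}\label{is-covering}
There is a covering $Z \to B(A_\Gamma \rtimes Q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{links}, reducing all coordinates modulo $1$ defines a $Q$-equivariant combinatorial map $K \to (S^1)^\Gamma$.
The link of the vertex of $(S^1)^\Gamma$ has two vertices for each label, and its simplices are given by choosing one of them for each label in an independent set.
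By Lemma~\ref{links}, the link of a state in $K$ has one vertex for each free label, and its simplices are the independent sets.
So both links are flag, and the second embeds in the first as a full subcomplex.

For a finite set $F$ of labels, the same holds for the map $K_F \to (S^1)^{\Gamma|F}$, where $K_F$ is the finite subcomplex spanned by the states that agree with $a_\infty$ outside $F$.
The complexes $K_F$ exhaust $K$, and $A_{\Gamma|F}$ embeds in $A_\Gamma$.
Hence every component of $K$ is aspherical and maps $\pi_1$-injectively to $(S^1)^\Gamma$.
In other words, $K \to (S^1)^\Gamma$ has discrete homotopy fibers.
Passing to homotopy orbits does not change these fibers, and the homotopy orbit space of $(S^1)^\Gamma$ is $B(A_\Gamma \rtimes Q)$.
\end{proof}

\subsection{The acyclic map}

The \emph{type} of a state $a$ is the pair $(c,t)$, where $c = a \cap P$ and $t_i$ is the set of signs $\epsilon$ for which $a$ meets $L_i^\epsilon$.
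The types that occur are exactly the pairs of a finite chain $c$ in $P$ and a sequence $t$ of \emph{proper} subsets of $\{-,0,+\}$ such that:
\begin{enumerate}
\item[(i)] ${-} \in t_0$,
\item[(ii)] ${+} \in t_i$ or ${-} \in t_{i+1}$, for all $i$,
\item[(iii)] $0 \in t_i$ or $c$ meets $P_i$, for all $i$,
\item[(iv)] $t_i = \{0,+\}$ for all but finitely many $i$.
\end{enumerate}
Let $\overline{\St}$ be the poset of types, ordered by inclusion in each entry.
We write $|{-}|$ for the order complex of a poset.

\begin{lemma}\label{orbits}
There is an acyclic map $Z \to |\overline{\St}|$.
\end{lemma}

\begin{proof}
By the description of the cliques of $C$, two states lie in the same orbit exactly if they have the same type.
The stabilizer of a state is the product of one copy of $H$ for each of the finitely many $i$ with $t_i = \emptyset$.
Its classifying space has the homology of a point.

The states below a given state correspond bijectively to the types below its type.
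It follows that $|\St|/Q = |\overline{\St}|$, and that the stabilizer of a simplex of $|\St|$ is the stabilizer of its largest vertex and fixes the simplex pointwise.
Consider the projection from $Z \simeq |\St|_{hQ}$ to $|\St|/Q$.
The preimage of each open simplex is the product of that simplex with the classifying space of a stabilizer.
By induction over skeleta, the projection is a homology isomorphism for all local coefficients on the target.
\end{proof}

\begin{lemma}\label{types}
We have $|\overline{\St}| \simeq Y$.
\end{lemma}

\begin{proof}
We use the following special case of Quillen's Theorem~A~\cite{quillen}.
Let $\mathcal{A} \subseteq \mathcal{B} \times \mathcal{T}$ be posets such that the fibers $\mathcal{A}_b \subseteq \mathcal{T}$ are contractible and increase with $b$.
Then the projection $\mathcal{A} \to \mathcal{B}$ is an equivalence.
Indeed, $(b',t) \mapsto (b,t)$ deforms the preimage of $\{b' \mid b' \leq b\}$ onto $\mathcal{A}_b$.

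For a finite chain $c$, let $F_c$ be the poset of sequences $t$ with $(c,t) \in \overline{\St}$.
It increases with $c$.
We show that $F_\emptyset$ is empty and that $F_c$ is contractible for $c \neq \emptyset$.
Then $\overline{\St}$ is equivalent to the poset of nonempty finite chains in $P$, which represents $Y$.

Let $m$ be the largest dimension occurring in $c$, or $-1$ if $c$ is empty.
For $t \in F_c$, we claim that $t_i = \{0,+\}$ for all $i > m$.
This holds for large $i$ by (iv).
If it holds for $i+1$, where $i > m$, then ${+} \in t_i$ by (ii) and $0 \in t_i$ by (iii), so it holds for $i$ because $t_i$ is proper.
For $c = \emptyset$, the claim contradicts (i).

For $c \neq \emptyset$, the claim identifies $F_c$ with the poset of sequences $(t_0,\dots,t_m)$ of proper subsets such that:
\begin{itemize}
\item ${-} \in t_j$ if $j = 0$ or ${+} \notin t_{j-1}$,
\item $0 \in t_j$ if $c$ misses $P_j$,
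\item ${+} \in t_m$.
\end{itemize}
Forget the entries one at a time, starting with the last.
Given $t_0,\dots,t_{j-1}$, the conditions on $t_j$ say that it contains a certain set $R$, which shrinks as the earlier entries grow.
For $j < m$, we have $R \subseteq \{-,0\}$.
For $j = m$, we have $R \subseteq \{-,+\}$, since $c$ meets $P_m$.
In both cases $R$ is proper, so it is the least possible value of $t_j$.
Thus each forgetful map has contractible, increasing fibers and is an equivalence.
Hence $F_c$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kan-thurston}]
Since $H$ is countable, there are at most $\lambda$ labels.
Combine Lemmas~\ref{is-covering}, \ref{orbits}, and~\ref{types}.
\end{proof}

\subsection{Constructing all spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that a space is constructible exactly if its size is below $\kappa$.

Let $Y$ have size $\lambda < \kappa$, and take $\Gamma$ and $Z$ from Proposition~\ref{kan-thurston}.
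The space $BA_\Gamma$ is constructible by Proposition~\ref{artin}.
So is $BQ$, by Lemma~\ref{detection} applied to $BQ \to \Map(\N, BH)$.
By Lemma~\ref{semidirect}, so is $B(A_\Gamma \rtimes Q)$.
Its covering $Z$ has $\pi_0(Z) \cong \pi_0(Y)$, so $Z$ has size at most $\lambda$ and is constructible by Lemma~\ref{coverings}.
Lemma~\ref{plus} with $X = Z$ now shows that $Y$ is constructible.

Conversely, let $X$ be constructible.
Then $\Map(X,2)$ is a constructible set, so $\pi_0(X)$ has cardinality below $\kappa$.
Choose a point $x_i$ in each component $i$.
The countable space $\bigvee_{n \geq 1} S^n$ is constructible by the first part.
Hence so is the pullback of the evaluation map $\Map(\bigvee_n S^n, X) \to X$ along the chosen map $\pi_0(X) \to X$.
The set of components of this pullback is
\[
\coprod_{i \in \pi_0(X)} \prod_{n \geq 1} \pi_n(X,x_i) .
\]
As for any constructible space, it has cardinality below $\kappa$.
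So $X$ has size below $\kappa$.

The final claim follows with Lemma~\ref{examples}, as $\beth_\omega$ is the least uncountable strong limit cardinal.
\end{proof}

\section{Consequences}\label{sec:consequences}

Let $\mathcal{G}_0$ be the class of sets.
Let $\mathcal{G}_{n+1}$ be the class of spaces equivalent to a pullback, pushout, or dependent product of spaces in $\mathcal{G}_n$.
These classes increase with $n$.

\begin{corollary}
There is an $N$ such that $\mathcal{G}_N$ contains all spaces.
\end{corollary}

\begin{proof}
The union of the $\mathcal{G}_n$ is closed and contains all sets, so it contains all spaces by Theorem~\ref{main}.
Suppose that for each $n$ there is a space $Y_n$ outside $\mathcal{G}_n$.
The space $\coprod_n Y_n$ lies in some $\mathcal{G}_m$.
Each $Y_n$ is a fiber of its projection to $\N$ and so lies in $\mathcal{G}_{m+1}$.
For $n = m+1$, this is a contradiction.
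\end{proof}

\begin{corollary}
Let $E \to B$ be a map between members of a closed class.
Then its fiberwise $n$-truncation lies in the class for every $n$, and it is a pullback of a univalent map between members of the class.
The class also contains $K(G,n)$ for every group $G$ whose underlying set it contains (with $G$ abelian if $n \geq 2$).
\end{corollary}

\begin{proof}
Let $E$ and $B$ have size at most $\lambda$.
Then so do the fibers and the fiberwise truncations.
The map is classified by the tautological family over $\coprod_F B\Aut(F)$, where $F$ ranges over the at most $\lambda$ equivalence classes of fibers.
This family is univalent, and its base and total space have size at most $2^\lambda$.
The size of $K(G,n)$ is the larger of $\aleph_0$ and the cardinality of $G$.
All claims now follow from Theorem~\ref{main}.
\end{proof}

Sattler and W\"arn~\cite{sattler-warn} build a small universe, closed under finite coproducts, out of fixpoints of endofunctions of $\Z$.
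Our last corollary shows how large a definable universe can be.
Consider type theory with only the empty and unit types, $\Sigma$, $\mathsf{Id}$, $\Pi$, and pushouts, together with its interpretation in simplicial sets~\cite{kapulkin-lumsdaine,lumsdaine-shulman}.

\begin{corollary}
For each $n$, this theory has a closed type $U$ and a family $\El$ over $U$ such that every space of size at most $\beth_n$ is equivalent to a fiber of the interpretation of $\El$.
\end{corollary}

\begin{proof}
Call a space \emph{presented} if it is equivalent to a fiber of the interpretation of some family over a closed type.
We claim that the presented spaces form a closed class.
Clearly $\emptyset$ and $1$ are presented.
Suppose we are given three spaces, presented by families $\El_k$ over $U_k$, and two maps between them.
Form the iterated dependent sum $U$ of elements $u_k : U_k$ and of two functions between the appropriate types $\El_k(u_k)$.
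The given diagram is represented by a point of the interpretation of $U$.
Its pullback, pushout, or dependent product is the fiber at this point of the family over $U$ given by the corresponding type formers.

By Theorem~\ref{main}, every space of size below $\beth_\omega$ is presented.
This applies to the disjoint union of representatives of all spaces of size at most $\beth_n$, which has size at most $\beth_{n+1}$.
Let it be presented by $\El'$ over $U'$, and write $2$ for the coproduct of two copies of the unit type.
Put
\[
U = \sum_{u : U'} (\El'(u) \to 2), \qquad \El(u,\chi) = \sum_{y : \El'(u)} \chi(y) =_2 1 .
\]
Every summand of the disjoint union is a fiber of this family.
\end{proof}

\begin{remark}
Our proof constructs maps, such as the idempotents used to split off retracts, by classical homotopy theory, and it refers to spaces before they are known to be constructible.
It therefore does not translate directly into type theory without universes.
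We do not know whether that theory, with descent and with classical principles such as choice and Whitehead's theorem, proves the existence of $n$-truncations for all $n$.
Theorem~\ref{main} shows that a countermodel cannot be a full subcategory of spaces with the inherited operations.
\end{remark}

\end{document}
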